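\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Strict Locality in Quantum Field Theories\\
with Exponentially Decreasing Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the question whether the commutators in a relativistic quantum
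theory can decrease like $e^{-\mu r}$ in the invariant spacelike distance $r$
without vanishing. For asymptotically complete theories with finitely many
isolated mass shells, in any spacetime dimension $d\geq 2$, we prove that this
is impossible as soon as $\mu$ exceeds the particle masses. So the range of a
violation of locality cannot be shorter than the Compton wavelength of the
heaviest particle. The bound is sharp, and asymptotic completeness cannot be
omitted. Without any assumptions on particles, decrease faster than every
exponential implies locality. The results hold for nets of operator algebras
and for Wightman fields with linear energy bounds.
\end{abstract}

\section{Introduction}

Among the postulates of relativistic quantum physics, commutativity at spacelike
distances is the one most often suspected of being only approximately true. A
recurring proposal is that commutators merely fall off like $e^{-r/\ell}$ in
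the invariant spacelike distance $r$, where $\ell$ is a fundamental length far
below the scales of particle physics. We refer to \cite{Sch} for the history of
nonlocal theories, to \cite{BSloc} for the operational meaning of small
violations of causality, and to \cite{Th} for a recent proposal of this kind.

It was noticed early on that positivity of the energy restricts such attempts.
A Wightman field in physical spacetime which commutes beyond some invariant
distance commutes at all spacelike distances \cite[Sect.~4-1]{StWi}. Following
work of Pohlmeyer \cite{Po}, Borchers and Pohlmeyer \cite{BoPo} showed in 1968
that a decrease like $\exp(-\gamma r^\alpha)$ with $\alpha>1$ already forces
locality. Their theorem is sometimes summarized by saying that commutators
cannot decrease faster than a Yukawa potential \cite{Sch}. This refers,
however, to the order $\alpha$ of the decrease and not to its rate, cf.\
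\cite[Sect.~6]{So2}. The exponential law $\alpha=1$ is not covered. Nor can it
be excluded altogether, since the scalar Fermi field of mass $m$ \cite{Jost} is
nonlocal and has an anticommutator of order $e^{-mr}$. To our knowledge, it has
remained undecided whether a theory of particles can violate locality
exponentially with a range $\ell$ below their Compton wavelengths.

In this paper we answer this question in the negative for asymptotically
complete theories with finitely many isolated mass shells. If the commutators
decrease like $e^{-\mu r}$ and $\mu$ is larger than the particle masses, then
they vanish at all spacelike distances. Nothing is assumed about the
interaction. The conclusion fails if $\mu$ equals the largest mass, and without
asymptotic completeness it fails however large $\mu$ is. We also show that
decrease faster than every exponential implies locality, irrespective of the
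particle content. This covers laws such as $e^{-r\log r}$, which are likewise
outside the scope of \cite{BoPo}. We work with nets of algebras of bounded
operators and need no Lorentz covariance. The results for covariant fields
follow under the assumption of linear energy bounds.

The proof rests on the relative commutants of the nonlocal algebras of opposite
wedges, which commute exactly by their definition. We show that they generate
all single particle states from the vacuum, and then all collision states. An
argument from modular theory finally shows that they exhaust the given
algebras. For the collision theory of wedge--localized operators we use methods
of Borchers, Buchholz and Schroer \cite{BBS} and of Duell \cite{Du}. The
strategy of determining modular objects on single particle states and passing
from there to collision states is that of Mund's proof of the
Bisognano--Wichmann theorem \cite{Mu}. In those articles exact commutation
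relations are assumed from the outset.

Our assumptions are stated in Section~2, and Section~3 contains two lemmas on
Fourier transforms which decrease in a wedge. They are applied in Section~4 to
the relative commutants, which settles the case of superexponential decrease.
Collision states are discussed in Section~5, and the main theorem is proved in
Section~6. In Section~7 we treat pointlike fields and give the examples showing
that the result is sharp. We close with some remarks on its scope.

\section{The setting}

We consider Minkowski space $\RR^d$, $d\geq2$, with the product
$px=p_0x_0-\bp\bx$, and write $|x|$ for the Euclidean norm. Let $U(x)=e^{iPx}$
be a continuous unitary representation of the translations on a Hilbert space
$\cH$, with spectrum in the closed forward cone $\overline V_+$ and an
invariant unit vector $\Omega$. We put
$$
X(x)\doteq U(x)XU(x)^{-1},\qquad M\doteq\sqrt{P^2},\qquad R\doteq(1+P_0)^{-1}.
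$$
To each double cone $\cO=\{x:|x_0-a_0|+|\bx-\boldsymbol a|<r\}$ there is
assigned a unital $*$--algebra $\cA(\cO)$ of bounded operators, which need not
be closed in any topology. The assignment preserves inclusions, one has
$\cA(\cO)(x)=\cA(\cO+x)$, and $\Omega$ is cyclic for
$\cA\doteq\bigcup_\cO\cA(\cO)$.

In order to include Fermi fields, we fix a self-adjoint unitary $Z$, possibly
$Z=1$, which commutes with $U$, leaves $\Omega$ invariant and satisfies
$Z\cA(\cO)Z=\cA(\cO)$. Operators commuting or anticommuting with $Z$ are called
even or odd, and homogeneous in either case. Let
$$
X^t\doteq TXT^{-1},\qquad T\doteq(1+iZ)/(1+i).
$$
Then $X^t=X$ for even and $X^t=iZX$ for odd operators, $X^{tt}=ZXZ$, and
$\cA^t\Omega=\cA\Omega$. For homogeneous $A,B$, the operator $[A,B^t]$ agrees
up to a factor $1$ or $\pm iZ$ with the graded commutator $[A,B]_\mp$. The
latter is the anticommutator if both operators are odd and the commutator
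otherwise. The net is said to be \emph{local} if $[A,B^t]=0$ whenever $A$ and
$B$ belong to spacelike separated double cones.

We replace locality by a condition on the decrease of commutators in the
invariant spacelike distance
$$
\delta(\cO_1,\cO_2)\doteq
\inf\big\{\max(0,-(x_1-x_2)^2)^{1/2}:x_1\in\cO_1,\ x_2\in\cO_2\big\}.
$$

\medskip\noindent
\textbf{Definition} \ Let $\mu>0$. The net satisfies condition $(D_\mu)$ if for
any $\cO_1,\cO_2$ and $A\in\cA(\cO_1)$, $B\in\cA(\cO_2)$ there are constants
$c>0$, $k\in\mathbb N$ such that
\begin{equation}\label{D}
\|R^k\,[A,B^t(x)]\,R^k\|\leq c\,(1+|x|)^k\,e^{-\mu\,\delta(\cO_1,\cO_2+x)},
\qquad x\in\RR^d .
\end{equation}

\medskip
No uniformity in $A$ and $B$ is required, and the factors $R^k$ and $(1+|x|)^k$
only weaken the condition. For Lorentz covariant fields it will suffice to
assume decrease along a single spacelike ray, cf.\ Section~7.

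By a wedge we mean a region $W=\{x:\boldsymbol e\bx>|x_0|\}+a$, where
$\boldsymbol e$ is a spatial unit vector. The opposite wedge $W'$ is obtained
by reversing $\boldsymbol e$. Let $\cR(W)$ be the von Neumann algebra generated
by the algebras $\cA(\cO)$, $\cO\subset W$. If $\Psi\perp\cR(W)\Omega$ and
$A\in\cA$, then $x\mapsto\langle\Psi,U(x)A\Omega\rangle$ vanishes on an open
set. By the spectrum condition it vanishes identically. So $\Omega$ is cyclic
for $\cR(W)$ and $\cR(W)^t$.

The objects of interest are the relative commutants
\begin{equation}\label{L}
\cL(W)\doteq\cR(W)^t\cap\cR(W')'.
\end{equation}
Such intersections were examined in \cite[Prop.~3.5]{BS} for a specific
nonlocal model, where they turned out to be trivial. The algebras (\ref{L}) are
translation covariant and increase with $W$, and $\cL(W)$ commutes with
$\cL(W')^t\subset\cR(W')$. We also note that
\begin{equation}\label{opp}
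\cL(W')^t\subset\big(\cR(W)^t\big)'.
\end{equation}
Any two spacelike separated double cones lie in a pair of opposite wedges, with
$\boldsymbol e$ along the spatial separation of their centers. Hence the net is
local if and only if $\cL(W)=\cR(W)^t$ for all wedges $W$.

Our assumptions do not depend on the choice of the origin or of the spatial
axes. It therefore suffices to give the arguments for $W=\{x:x_1>|x_0|\}$, and
for this wedge we abbreviate
$$
\cN\doteq\cR(W)^t,\qquad\cL\doteq\cL(W),\qquad\text{so that}\quad
\cL'=\cN'\vee\cR(W').
$$

\section{Decrease in a wedge and the mass spectrum}

We use the coordinates $u=x_1+x_0$, $v=x_1-x_0$ and $y=(x_2,\dots,x_{d-1})$, in
which $W$ is given by $u,v>0$. In momentum space we put $p_\pm=(p_0\pm p_1)/2$
and $q=(p_2,\dots,p_{d-1})$, so that
$$
px=p_-u-p_+v-qy,\qquad\kappa^2\doteq p_0^2-p_1^2=4p_+p_-=p^2+q^2 .
$$
Here $qy$ and $q^2$ are Euclidean products, and the variables $y,q$ are absent
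if $d=2$. Throughout this section, $\nu$ is a finite complex measure on
$\overline V_+\cup-\overline V_+$ whose Fourier transform
$F(x)=\int e^{ipx}\,d\nu(p)$ satisfies, for some $c,\lambda,\alpha>0$,
\begin{equation}\label{F}
|F(u,v,y)|\leq c\,e^{-\lambda\sqrt{uv}}\,e^{-\alpha(\sqrt u+\sqrt v+|y|)},
\qquad u,v>0 .
\end{equation}
Our first lemma says that the positive and negative frequency parts of $\nu$
cancel in the region $\kappa<\lambda$.

\begin{lemma}\label{low}
If $g$ is a bounded Borel function of $(\kappa^2,q)$ which vanishes for
$\kappa^2\geq\lambda^2$, then $\int g\,d\nu=0$.
\end{lemma}

\begin{proof}
The Bessel function $J_0$ is even and entire, and
$|J_0(\zeta)|\leq e^{|\operatorname{Im}\zeta|}$. Let $w>0$ and let $s,t$ have
positive real parts. From
$\int_0^\infty e^{-su}J_0(w\sqrt{uv})\,du=s^{-1}e^{-w^2v/4s}$ one obtains
$$
\int_0^\infty\!\!\int_0^\infty e^{-su-tv}J_0(w\sqrt{uv})\,du\,dv
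=\frac{4}{4st+w^2}.
$$
We put $s=\eta-ip_-$ and $t=\eta+ip_+$, $\eta>0$, and integrate with respect to
$e^{-iqy}d\nu(p)$. Since $p_+p_-\geq0$ on the support of $\nu$, the real part
of the denominator is at least $w^2$. Moreover, $F$ is integrable in $u,v>0$ by
(\ref{F}). So dominated convergence applies on both sides as $\eta\to0$.
Writing $z=-w^2$, we arrive at
\begin{equation}\label{St}
\int\frac{e^{-iqy}\,d\nu(p)}{\kappa^2-z}
=\frac14\int_0^\infty\!\!\int_0^\infty
F(u,v,y)\,J_0\big(\sqrt{-z\,uv}\,\big)\,du\,dv,\qquad z<0 .
\end{equation}
By (\ref{F}), the right hand side is analytic in the disc $|z|<\lambda^2$, and
it is bounded there by a multiple of $e^{-\alpha|y|}$. The left hand side is
analytic in $\CC\setminus[0,\infty)$, so (\ref{St}) holds in the disc cut along
$[0,\lambda^2)$.

Now the left hand side is the Stieltjes transform of the image of
$e^{-iqy}d\nu(p)$ under $p\mapsto\kappa^2$. As it continues analytically across
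the cut, the Stieltjes inversion formula shows that this image measure vanishes
on $[0,\lambda^2)$. This holds for every $y$. By the uniqueness of Fourier
transforms, the image of $\nu$ under $p\mapsto(\kappa^2,q)$ vanishes on
$[0,\lambda^2)\times\RR^{d-2}$.
\end{proof}

On a mass shell $p^2=m^2$ this lemma only controls transverse momenta with
$q^2<\lambda^2-m^2$. For isolated shells the restriction can be removed.

\begin{lemma}\label{shell}
Suppose that the restriction of $\nu$ to $\{p:p^2<m_*^2\}$ is concentrated on
finitely many shells $p^2=m_j^2$, where $0\leq m_0<m_1<\dots<m_l<m_*$. Then
$\nu(\{p:p^2=m_j^2\})=0$ for every $j$ with $m_j<\lambda$.
\end{lemma}

\begin{proof}
For $d=2$ this is contained in Lemma~\ref{low}, so let $d\geq3$. We call the
image of a measure under $p\mapsto q$ its marginal, and denote by $\nu_j$ the
marginal of the restriction of $\nu$ to $p^2=m_j^2$. We shall show by induction
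that $\nu_j=0$ if $m_j<\lambda$. By Lemma~\ref{low}, $\nu_j$ vanishes in the
ball $q^2<\lambda^2-m_j^2$. It thus suffices to prove that $\nu_j$ has a real
analytic density, given that $\nu_i=0$ for $i<j$.

Let $b=\lambda^2/2$. Applying Cauchy's estimates to (\ref{St}) on the circle
$|z+b|=b/2$, we get
$$
\Big|\int\frac{e^{-iqy}\,d\nu(p)}{(\kappa^2+b)^n}\Big|
\leq c'\,(2/b)^n\,e^{-\alpha|y|},\qquad n\geq1 .
$$
So the marginal of $(\kappa^2+b)^{-n}d\nu$ has a density $s_n$ which is
holomorphic for $|\operatorname{Im}q|<\alpha$ and bounded by $c''(2/b)^n$ for
$|\operatorname{Im}q|\leq\alpha/2$. The function
$a_n(q)\doteq(m_j^2+q^2+b)^ns_n(q)$ is holomorphic in the same tube. It is the
density of the marginal of
$$
\Big(\frac{m_j^2+q^2+b}{p^2+q^2+b}\Big)^{\!n}\,d\nu(p).
$$
The shells with $i<j$ do not contribute to this marginal, since $\nu_i=0$, and
the $j$-th shell contributes $\nu_j$. On the rest of the support of $\nu$, the
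difference $p^2-m_j^2$ has a positive lower bound. Hence, given $\rho>0$, there
is a $\theta\in(0,1)$ such that the total variation of $a_n\,dq-d\nu_j$ on the
ball $|q|\leq\rho+1$ is at most $\|\nu\|\,\theta^n$.

Let $e\in\RR^{d-2}$ be a unit vector, let $\beta=\min(1,\alpha/2)$, and
consider
$$
h_n(z)\doteq\log\int_{|q|\leq\rho}|a_{n+1}(q+ze)-a_n(q+ze)|\,dq,
\qquad|z|\leq\beta .
$$
This function is subharmonic, being the logarithm of the norm of a holomorphic
function with values in $L^1$. There are constants $c_1$ and $C>1$, independent
of $n$ and $e$, such that $h_n\leq c_1+n\log C$ in the disc and
$h_n\leq c_1+n\log\theta$ on its real diameter. In either half disc, the
harmonic measure of the diameter tends to $1$ as $z\to0$. So the two--constants
theorem gives a $\beta'>0$, again independent of $n$ and $e$, such that
$h_n(z)\leq c_1+\frac n2\log\theta$ for $|z|\leq\beta'$.

It follows that the sequence $a_n$ converges in $L^1$ on the complex domain
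$|\operatorname{Re}q|<\rho$, $|\operatorname{Im}q|<\beta'$. It therefore
converges there locally uniformly to a holomorphic function, whose restriction
to real $q$ is the density of $\nu_j$. Since $\rho$ was arbitrary, the proof is
complete.
\end{proof}

\section{Relative commutants and states of low energy}

We return to the net and assume that it satisfies $(D_\mu)$. The preceding
lemmas will be applied to commutators between $\cN$ and the algebra $\cL'$.
This is possible although $\cL'$ may be much larger than $\cR(W')$, because its
additional generators commute with $\cN$.

\begin{lemma}\label{cyc}
Let $E$ be one of the following projections.
\begin{itemize}
\item[(a)] The spectral projection of $P_0^2-P_1^2$ for the interval
$[0,\mu^2)$.
\item[(b)] The projection onto the eigenspace of $M$ for an eigenvalue $m<\mu$,
provided the spectrum of $M$ in $[0,m+\varepsilon]$ is a finite set for some
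$\varepsilon>0$.
\end{itemize}
Then
\begin{equation}\label{sym}
\langle\Omega,XEB\,\Omega\rangle=\langle\Omega,BEX\,\Omega\rangle
\qquad\text{for all } X\in\cL',\ B\in\cN .
\end{equation}
\end{lemma}

\begin{proof}
For bounded $Y$ and $h\in C_c^\infty(\RR^d)$ let $Y(h)\doteq\int h(a)Y(a)\,da$.
The adjoint of $Y(h)$ and its multiple commutators with $P_0$ are of the same
form. Hence $R^{-k}Y(h)R^k$ and $R^kY(h)R^{-k}$ are bounded for all $k$. We
consider the operators
\begin{itemize}
\item[(i)] $A(h)$, where $A\in\cA(\cO_1)$, $\cO_1\subset W'$ and
$\supp h\subset W'$,
\item[(ii)] $Y(h)$, where $Y\in\cN'$ and $\supp h\subset W'$,
\item[(iii)] $A^t(h)$, where $A\in\cA(\cO_2)$, $\cO_2\subset W$ and
$\supp h\subset W$.
\end{itemize}
They belong to $\cR(W')$, $\cN'$ and $\cN$, respectively. Letting $h$ tend to
the Dirac measure at $0$, one sees that (i) and (ii) generate a weakly dense
$*$--subalgebra of $\cL'$, and that (iii) generates one of $\cN$. Both sides of
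(\ref{sym}) are separately weakly continuous in $X$ and $B$. So we may assume
that $X=X_1\cdots X_n$ is a product of operators of types (i) and (ii), and
that $B=B_1\cdots B_{n'}$ is a product of operators of type (iii).

The function
$$
F(x)\doteq\langle\Omega,[X,B(x)]\,\Omega\rangle
=\langle\Omega,XU(x)B\,\Omega\rangle-\langle\Omega,BU(-x)X\,\Omega\rangle
$$
is the Fourier transform of a finite measure $\nu$ on
$\overline V_+\cup-\overline V_+$. Expanding the commutator, we have for every
$k$
$$
|F(x)|\leq c_k\sum_{i,j}\|R^k[X_i,B_j(x)]R^k\| .
$$
Let $x\in W$. Then $B_j(x)\in\cN$, so the terms with $X_i$ of type (ii) vanish.
To the remaining terms we apply (\ref{D}). The differences of localization
points which occur are of the form $x+\xi$, with $\xi$ in a fixed compact
subset of the open wedge $W$. So there are $\varepsilon,r>0$ such that
$$
|F(x)|\leq c\,(1+|x|)^ke^{-\mu\Lambda},\qquad
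\Lambda\doteq\big((u+\varepsilon)(v+\varepsilon)+\max(0,|y|-r)^2\big)^{1/2}.
$$
The quantity $\Lambda$ dominates each of $\sqrt{uv}$, $\sqrt{\varepsilon u}$,
$\sqrt{\varepsilon v}$ and $|y|-r$. Thus (\ref{F}) holds for every
$\lambda<\mu$, with suitable $c$ and $\alpha$. The difference of the two sides
of (\ref{sym}) is $\nu(\{\kappa^2<\mu^2\})$ in case (a) and $\nu(\{p^2=m^2\})$
in case (b). The first vanishes by Lemma~\ref{low}, letting $\lambda\to\mu$,
and the second by Lemma~\ref{shell}.
\end{proof}

This identity implies that the relative commutants are not trivial. Indeed,
they account for all states below the energy $\mu$.

\begin{prop}\label{Q}
Let the net satisfy $(D_\mu)$ and let $Q$ be the projection onto
$\overline{\cL\Omega}$. Then $Q$ commutes with the translations, and $Q\geq E$
for each projection $E$ in Lemma~\ref{cyc}. In particular,
$\overline{\cL(W)\Omega}$ contains, for every wedge $W$, all states of energy
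less than $\mu$.
\end{prop}

\begin{proof}
Let $\Psi\perp\cL\Omega$ and $C\in\cL$. Since $C(x)\in\cL$ for $x\in W$, the
function $\langle\Psi,U(x)C\Omega\rangle$ vanishes on $W$, and hence everywhere
by the spectrum condition. This proves the first statement.

Next, $Q\in\cL'$ and $Q\Omega=\Omega$. Inserting $X=Y^*(1-Q)$, $Y\in\cR(W')$,
into (\ref{sym}), we find $\langle Y\Omega,(1-Q)EB\Omega\rangle=0$ for all
$B\in\cN$. As $\Omega$ is cyclic for $\cR(W')$ and for $\cN$, it follows that
$(1-Q)E=0$. The last statement follows from $P_0^2-P_1^2\leq P_0^2$.
\end{proof}

If $\mu$ can be taken arbitrarily large, we can conclude at once.

\begin{theorem}\label{super}
A net which satisfies $(D_\mu)$ for every $\mu>0$ is local.
\end{theorem}

\begin{proof}
The projections in Lemma~\ref{cyc}(a) tend strongly to $1$ as $\mu\to\infty$.
Hence $\langle\Omega,[X,B]\Omega\rangle=0$ for all $X\in\cL'$, $B\in\cN$.
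Moreover, $\Omega$ is cyclic for $\cL(W')$ by Proposition~\ref{Q}, and
therefore for $\cN'$ by (\ref{opp}). For $Y_1,Y_2\in\cN'\subset\cL'$ one has
$$
\langle Y_1\Omega,[X,B]\,Y_2\Omega\rangle
=\langle\Omega,[Y_1^*XY_2,B]\,\Omega\rangle=0 .
$$
So $B$ commutes with $\cL'$, which means $\cN=\cL$.
\end{proof}

\section{Collision states}

For finite $\mu$, the states of high energy have to be reached in another way,
namely by composing them from particles. In this and the next section we assume
$(D_\mu)$ and the following form of the mass spectrum.

\begin{itemize}
\item[$(M)$] The kernel of $M$ is $\CC\,\Omega$, and the spectrum of $M$ in some
interval $(0,m_*)$ consists of finitely many eigenvalues $m_1<\dots<m_l$.
\end{itemize}

\noindent
The sum of the corresponding eigenspaces is the single particle space $\cH_1$,
with projection $E_1$. The multiplicities are arbitrary. We recall the
Haag--Ruelle construction \cite{He,Ar} in some detail, since we need it for
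nonlocal operators and also, as in \cite{BBS,Du}, for operators attached to a
wedge.

A \emph{cell} is a compact set $K\subset\{p:p_0>0\}$ of diameter less than
$m_1$, together with an index $j$ such that the spectrum of $P$ in $K$ lies on
the shell $p^2=m_j^2$. Its velocities are the vectors $\bp/\omega(\bp)$,
$p\in K$, where $\omega(\bp)=(\bp^2+m_j^2)^{1/2}$. We write $K\prec K'$ if the
first component of every velocity of $K$ is smaller than that of every velocity
of $K'$. For a bounded operator $X$, a smooth function $\varphi$ with support
in $K$, and $\tau\geq1$ we put
$$
X_\tau(\varphi)\doteq\int f_\tau(x)\,X(x)\,dx,\qquad
f_\tau(x)\doteq(2\pi)^{-d}\int\varphi(p)\,
e^{i(p_0-\omega(\bp))\tau}\,e^{-ipx}\,dp .
$$
This operator has momentum transfer in $K$, and
$X_\tau(\varphi)\Omega=\varphi(P)X\Omega\in\cH_1$ does not depend on $\tau$.
Since $K-K$ meets the spectrum only at $0$, one has for $\varphi,\varphi'$
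supported in the same cell
\begin{equation}\label{vac}
Y_\tau(\varphi')^*X_\tau(\varphi)\,\Omega
=\langle\varphi'(P)Y\Omega,\varphi(P)X\Omega\rangle\,\Omega .
\end{equation}

The functions $f_\tau$ are uniformly bounded. By the method of nonstationary
phase, $|f_\tau(x)|\leq c_{N,\varepsilon}(\tau+|x|)^{-N}$ for all
$N$ and $\varepsilon>0$, whenever $x$ has distance at least $\varepsilon\tau$
from all points $\tau(1,\boldsymbol v)$ with $\boldsymbol v$ a velocity of $K$.
In particular, $\|X_\tau(\varphi)\|$ grows at most polynomially. We say that
two such families \emph{commute asymptotically} if their commutator, restricted
to any subspace of bounded energy, decreases in norm faster than every inverse
power of $\tau$, and if the same holds when either family is replaced by its
adjoint. For $\varphi,\varphi'$ supported in cells $K,K'$ and $A\in\cA$, there
are two instances of this.
\begin{itemize}
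\item[(I)] If $K$ and $K'$ have no velocity in common, then $A_\tau(\varphi)$
and $B^t_\tau(\varphi')$ commute asymptotically for $B\in\cA$.
\item[(II)] If $K\prec K'$, then $A_\tau(\varphi)$ and $C_\tau(\varphi')$
commute asymptotically for $C\in\cR(W')'$.
\end{itemize}
Indeed, up to rapidly decreasing errors one may restrict the integration
variables $x,x'$ to the $\varepsilon\tau$--neighborhoods just described. Let
$\varepsilon$ be small and $\tau$ large. In case (I), the invariant distance of
the translated double cones is then at least a positive multiple of $\tau$, and
(\ref{D}) applies. The factors $R^k$ can be removed on states of bounded energy
because the energy transfer is bounded. In case (II), $A(x-x')\in\cR(W')$, so
$A(x)$ commutes with $C(x')$.

Now let $K_1,\dots,K_n$ be cells with pairwise disjoint sets of velocities, let
$\supp\varphi_i\subset K_i$, and let $A_i\in\cA$ be homogeneous. We put
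$\boldsymbol A_\tau\doteq A_{1\tau}(\varphi_1)\cdots A_{n\tau}(\varphi_n)$. The
$\tau$--derivative of each factor is an operator of the same type which
annihilates $\Omega$. Moving it to the right by means of (I), one sees that the
derivative of $\boldsymbol A_\tau\Omega$ decreases rapidly. Hence the limit
\begin{equation}\label{out}
\Phi=\lim_{\tau\to\infty}\boldsymbol A_\tau\Omega
\end{equation}
exists, has bounded energy and is approached faster than any inverse power of
$\tau$. By (I), a permutation of the factors changes at most its sign. The
closed span of $\Omega$ and of all vectors (\ref{out}) is the space
$\cH^{\rm out}$ of outgoing collision states. The theory is
\emph{asymptotically complete} if $\cH^{\rm out}=\cH$.

\begin{lemma}\label{step}
Let $\Phi$ be as in (\ref{out}), or $\Phi=\Omega$ and $\boldsymbol A_\tau=1$.
Let $\varphi,\varphi'$ be supported in a common cell, and suppose that
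$X_\tau(\varphi)$ and $Y_\tau(\varphi')$ commute asymptotically with all
factors of $\boldsymbol A_\tau$. Then, as $\tau\to\infty$,
\begin{align*}
X_\tau(\varphi)\,\Phi-\boldsymbol A_\tau\,\varphi(P)X\Omega&\longrightarrow0,\\
Y_\tau(\varphi')^*X_\tau(\varphi)\,\Phi&\longrightarrow
\langle\varphi'(P)Y\Omega,\varphi(P)X\Omega\rangle\,\Phi .
\end{align*}
\end{lemma}

\begin{proof}
All norms grow at most polynomially, so $\Phi$ may be replaced by
$\boldsymbol A_\tau\Omega$. All intermediate vectors have uniformly bounded
energy, so $X_\tau(\varphi)$ and $Y_\tau(\varphi')^*$ may then be moved to the
right of $\boldsymbol A_\tau$. The first relation follows, and the second one
is obtained from (\ref{vac}).
\end{proof}

Choose $X\in\cA^t$ with $X\Omega=A_n\Omega$. By (I) and the first relation, the
vector (\ref{out}) is the limit of $X_\tau(\varphi_n)$ applied to the collision
state formed from the first $n-1$ factors. The second relation then shows, by
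induction, that two vectors (\ref{out}) belonging to the same cells have the
scalar product $\prod_i\langle\psi_i',\psi_i\rangle$, where
$\psi_i=\varphi_i(P)A_i\Omega$ and likewise for $\psi_i'$. We may therefore
write $\Phi=\psi_1\times\dots\times\psi_n$, and this product extends to an
isometry
\begin{equation}\label{iso}
\cK_1\otimes\dots\otimes\cK_n\longrightarrow\cH^{\rm out}.
\end{equation}
Here $\cK_i$ is the closed span of the spaces $\varphi(P)\cH$ with
$\supp\varphi\subset K_i$. We call a vector (\ref{out}) \emph{ordered} if
$K_1\prec\dots\prec K_n$.

\begin{lemma}\label{ordered}
The vacuum and the ordered vectors span a dense subspace of $\cH^{\rm out}$.
\end{lemma}

\begin{proof}
Consider any vector (\ref{out}) and let $B=A_{i\tau}(\varphi_i)$ for a fixed
$\tau$. Then $B\Omega=\psi_i$ and $B^*\Omega=0$, so
$\langle\psi_i,U(0,\bx)\psi_i\rangle
=\langle\Omega,[B^*,B(0,\bx)]_\mp\Omega\rangle$.
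This function decreases rapidly in $\bx$, by (\ref{D}) and because $f_\tau$ is
a Schwartz function. Hence the distribution of the spatial momentum in $\psi_i$
is absolutely continuous. Consequently the distribution $\sigma_i$ of the
velocity component $P_1/P_0$ in $\psi_i$ has no atoms.

Take a smooth partition of unity $\{\chi_a\}$ on $\RR$ whose supports are
intervals of length $\eta$. Decompose each $\varphi_i$ into the finitely many
nonzero functions $\varphi_i(p)\chi_a(p_1/\omega(\bp))$, and expand $\Phi$
accordingly. The terms in which the $n$ intervals are pairwise disjoint are
ordered after a permutation of the factors. By the isometry (\ref{iso}), the
squared norm of the sum of the other terms is at most the measure, with respect
to $\sigma_1\times\dots\times\sigma_n$, of the set where two of the variables
differ by at most $2\eta$. This tends to $0$ with $\eta$.
\end{proof}

The following lemma shows that the rightmost particle in an ordered state can
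be created by operators from the relative commutant.

\begin{lemma}\label{add}
Let $\Phi$ be as in Lemma~\ref{step} and let $\varphi$ be supported in a cell
$K$ with $K_i\prec K$ for all $i$. Then, with the convention
$\Omega\times\psi=\psi$,
$$
\lim_{\tau\to\infty}C_\tau(\varphi)\,\Phi=\Phi\times\varphi(P)C\Omega,
\qquad C\in\cR(W')'.
$$
\end{lemma}

\begin{proof}
The corresponding statement for $B^t$, $B\in\cA$, in place of $C$ has been
shown above. By (I) and (II), Lemma~\ref{step} applies to $X=Y=C-B^t$ and gives
$$
\lim_{\tau\to\infty}\|C_\tau(\varphi)\Phi-B^t_\tau(\varphi)\Phi\|
=\|\varphi(P)(C-B^t)\Omega\|\,\|\Phi\| .
$$
Since $\cA^t\Omega$ is dense, the right hand side can be made arbitrarily
small. The assertion follows from the continuity of (\ref{iso}).
\end{proof}

With these preparations we can pass from single particle states to collision
states. We state the result in a form which will be used twice.

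\begin{lemma}\label{G}
Let $m_l<\mu$. Let $G$ be a bounded operator which commutes with the
translations and acts as the identity on $\CC\,\Omega\oplus\cH_1$. Suppose that
for each $C\in\cL$ there is a $\widetilde C\in\cL$ with $GC=\widetilde CG$.
Then $G$ acts as the identity on $\cH^{\rm out}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ordered} it suffices to consider ordered vectors, and we proceed
by induction on the number of particles. Let $\Phi\times\varphi(P)A\Omega$ be
ordered and assume $G\Phi=\Phi$. For $C\in\cL$ one has
$GC_\tau(\varphi)=\widetilde C_\tau(\varphi)G$ and
$\varphi(P)\widetilde C\Omega=G\varphi(P)C\Omega=\varphi(P)C\Omega$. So
Lemma~\ref{add} yields
$$
G\big(\Phi\times\varphi(P)C\Omega\big)
=\lim_{\tau\to\infty}\widetilde C_\tau(\varphi)\Phi
=\Phi\times\varphi(P)C\Omega .
$$
According to Proposition~\ref{Q}, $\cH_1\subset\overline{\cL\Omega}$. Hence
$\varphi(P)A\Omega=\varphi(P)E_1A\Omega$ is a limit of vectors
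$\varphi(P)C\Omega$, $C\in\cL$, and the continuity of (\ref{iso}) completes the
induction.
\end{proof}

The projection $Q$ of Proposition~\ref{Q} satisfies these hypotheses with
$\widetilde C=C$. This gives the following result.

\begin{prop}\label{cyclic}
If the net satisfies $(D_\mu)$ and $(M)$ with $m_l<\mu$, then
$\cH^{\rm out}\subset\overline{\cL(W)\Omega}$ for every wedge $W$.
\end{prop}

\section{Modular conjugations and strict locality}

In an asymptotically complete theory, $\Omega$ is thus cyclic for $\cL$. This
does not yet imply $\cL=\cN$, and we close the gap by comparing the modular
conjugations of the two algebras.

Besides the Tomita--Takesaki theorem \cite[Sect.~2.5]{BrRo}, we use the
following theorem of Borchers \cite{Bo,Fl}. Let $\mathcal M$ be a von Neumann
algebra with cyclic and separating vector $\Omega$ and modular objects
$\Delta,J$. Let $V(s)$ be a continuous one--parameter unitary group with
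nonnegative or nonpositive generator, such that $V(s)\Omega=\Omega$ and
$V(s)\mathcal MV(s)^{-1}\subset\mathcal M$ for $s\geq0$. Then
$$
\Delta^{it}V(s)\Delta^{-it}=V(e^{\mp2\pi t}s),\qquad JV(s)J=V(-s),
$$
where the upper sign holds for a nonnegative generator.

\begin{theorem}\label{main}
Let the net satisfy condition $(M)$ and be asymptotically complete. If it
satisfies $(D_\mu)$ for some $\mu$ larger than the particle masses
$m_1,\dots,m_l$, then it is local.
\end{theorem}

\begin{proof}
By Proposition~\ref{cyclic}, $\Omega$ is cyclic for $\cL$ and for $\cL(W')$,
hence by (\ref{opp}) also for $\cN'$. So it is cyclic and separating for both
algebras $\cL\subset\cN$. Let $S_\cL=J_\cL\Delta_\cL^{1/2}$ and
$S_\cN=J_\cN\Delta_\cN^{1/2}$ be their Tomita operators. Clearly
$S_\cL\subset S_\cN$.

Both algebras are mapped into themselves by the translations in $\overline W$.
Borchers' theorem applies to the two lightlike directions in the boundary of
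$W$. The translations along the edge of $W$ act as automorphisms and fix
$\Omega$, so they commute with the modular objects. Thus both modular groups
act on $U(x)$ by boosts, and both conjugations act by the reflection
$(x_0,x_1,y)\mapsto(-x_0,-x_1,y)$. In particular, all these operators commute
with $M$, so $\cH_1$ reduces $S_\cL$, $S_\cN$ and their polar decompositions.

Summing relation (\ref{sym}) over the mass shells, we obtain
$$
\langle X^*\Omega,E_1B\Omega\rangle=\langle E_1B^*\Omega,X\Omega\rangle,
\qquad X\in\cL',\ B\in\cN .
$$
Since $S_\cL$ is the adjoint of the map $X\Omega\mapsto X^*\Omega$, $X\in\cL'$,
this shows that $E_1\cN\Omega$ lies in the domain of $S_\cL$. But
$E_1\cN\Omega$ is a core for the restriction of $S_\cN$ to $\cH_1$. So the
restrictions of $S_\cL$ and $S_\cN$ to $\cH_1$ coincide, and hence so do those
of $J_\cL$ and $J_\cN$.

Consider the unitary $\Gamma\doteq J_\cL J_\cN$, which implements Longo's
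canonical endomorphism of the inclusion \cite{Lo}. By what has been shown, it
commutes with the translations and acts as the identity on
$\CC\,\Omega\oplus\cH_1$. Moreover,
\begin{equation}\label{can}
\Gamma\cN\Gamma^{-1}=J_\cL\,\cN'J_\cL\subset J_\cL\,\cL'J_\cL=\cL .
\end{equation}
So Lemma~\ref{G} applies with $\widetilde C=\Gamma C\Gamma^{-1}$, and
asymptotic completeness gives $\Gamma=1$. Relation (\ref{can}) now reads
$\cN\subset\cL$. Thus $\cL(W)=\cR(W)^t$ for every wedge, and the net is local.
\end{proof}

\section{Pointlike fields and examples}

We turn to the setting in which the question was originally raised. Let
$\phi_a$ be finitely many hermitian tempered fields satisfying the Wightman
axioms \cite{StWi} with the exception of locality. In particular, they
transform under a finite--dimensional representation of the covering group of
the Lorentz group. Each $\phi_a$ is even or odd with respect to a grading $Z$
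which commutes with the Poincar\'e transformations. We assume \emph{linear
energy bounds}, that is, $\|\phi_a(f)R\|$ is bounded by a Schwartz norm of $f$.
Commutators with $P_0$ act as time derivatives on $f$, so
$R^{-k}\phi_a(f)R^{k+1}$ is bounded for all $k$. The fields therefore leave the
Fr\'echet space $\cD\doteq\bigcap_kR^k\cH$ invariant.

Fix a spatial unit vector $e$. We say that the commutators \emph{decrease at
the rate} $\mu$ if
\begin{equation}\label{ray}
\big\langle\Psi,\big[\phi_a(f),\phi_b(g)(re)\big]_\mp\Psi'\big\rangle
=O(e^{-\mu r}),\qquad r\to\infty,
\end{equation}
for all $a,b$, all $\Psi,\Psi'\in\cD$ and all test functions $f,g$ supported in
the closed unit ball.

In order to pass to bounded operators, we use the following form of Nelson's
commutator theorem, cf.\ \cite{Fr} and \cite[Sect.~2]{TL}. If $X$ is symmetric
on $\cD$, and $R^{-k}XR^{k+1}$ and $R^{-k}[P_0,X]R^{k+1}$ are bounded for all
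$k\geq0$, then $X$ is essentially self-adjoint on $\cD$ and
\begin{equation}\label{nelson}
\|R^{-k}e^{isX}R^k\|\leq e^{c_k|s|},\qquad s\in\RR .
\end{equation}
This applies to $\phi_a(f)$ and $\phi_a(f)^t$ for real $f$. Let $\cA(\cO)$ be
the $*$--algebra generated by the unitaries $e^{i\phi_a(f)}$ with real
$f\in C_c^\infty(\cO)$. Differentiating products of such unitaries, one sees
that $\Omega$ is cyclic for $\cA$. So we are in the setting of Section~2.

\begin{lemma}\label{fields}
If the commutators decrease at the rate $\mu$, this net satisfies $(D_\mu)$.
\end{lemma}

\begin{proof}
The uniform boundedness principle for multilinear forms on Fr\'echet spaces
turns (\ref{ray}) into an estimate
\begin{equation}\label{unif}
\|R^k[\phi_a(f),\phi_b(g)(\pm re)]_\mp R^k\|
\leq c\,\|f\|_{C^k}\|g\|_{C^k}\,e^{-\mu r},\qquad r\geq0,
\end{equation}
with fixed $c$ and $k\geq1$. The case $-re$ follows by a translation and an
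exchange of the two fields.

We first establish (\ref{D}) for $A=\phi_a(f)$ and $B=\phi_b(g)$, with
$f,g$ supported in $\cO_1,\cO_2$. Put $\delta=\delta(\cO_1,\cO_2+x)$. For
$\delta\leq1$ the energy bounds suffice, so let $\delta>1$. All
$\xi\in\cO_2+x-\cO_1$ satisfy $|\xi|\leq L$, where $L$ is a fixed multiple of
$1+|x|$. Each such $\xi$ can be written as $\Lambda(\pm re)$, where
$r\geq\delta$ and $\Lambda$ is a boost along $e$ of rapidity $\vartheta$,
followed by a rotation. Here
$e^{|\vartheta|}=(|\xi_0|+|\boldsymbol\xi|)/r\leq2L$.

By a partition of unity we decompose $f$ and $g$ into $O(L^d)$ pieces. Each
piece is supported in a ball of radius $1/(2L)$ about a point of $\cO_1$,
respectively $\cO_2$, and its derivatives are polynomially bounded in $L$. For
a pair of pieces with centers $x_1,x_2$, choose $\Lambda$ corresponding to
$\xi=x_2+x-x_1$. Translation by $-x_1$, followed by $\Lambda^{-1}$, turns their
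graded commutator into a finite linear combination of those in (\ref{unif}).
The coefficients and the $C^k$--norms of the transformed test functions are
polynomially bounded in $L$. Finally,
$\|R^{-k}U(\Lambda)^{\pm1}R^k\|\leq(2L)^k$ by the spectrum condition. Summing
over all pairs, we obtain (\ref{D}) for the fields.

For $X=\phi_a(f)$ and $Y=\phi_b(g)^t(x)$ with real $f,g$, one has on $\cD$
$$
[e^{iX},e^{iY}]=-\int_0^1\!\!\int_0^1
e^{isX}e^{itY}\,[X,Y]\,e^{i(1-t)Y}e^{i(1-s)X}\,ds\,dt .
$$
The constants in (\ref{nelson}) do not depend on $x$, because $R$ commutes with
the translations. So (\ref{D}) carries over to the unitaries. Expanding
commutators of products and using (\ref{nelson}) again, one obtains it for all
elements of the net.
\end{proof}

The same argument gives (\ref{D}) for the algebras generated by the unitaries
together with the smeared fields. For elements $X$ of these algebras,
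$X_\tau(\varphi)$ is polynomially bounded in $\tau$ on states of bounded
energy. This is all that was used in the construction of (\ref{out}) and
(\ref{iso}). Hence the collision states formed with polynomials in the fields
depend only on their single particle vectors, and they span the same space
$\cH^{\rm out}$ as those of the net. Moreover, locality of the net implies
locality of the fields, by differentiation and a partition of unity. So
Theorems~\ref{super} and \ref{main} have the following consequence.

\begin{theorem}\label{wight}
Let $\phi_a$ be fields as above. They commute, respectively anticommute, at all
spacelike distances in each of the following cases.
\begin{itemize}
\item[(a)] The commutators decrease at every rate $\mu>0$.
\item[(b)] The theory satisfies $(M)$ and is asymptotically complete, and the
commutators decrease at some rate $\mu$ larger than the particle masses.
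\end{itemize}
\end{theorem}

It remains to show that neither the bound on $\mu$ nor the assumption of
completeness can be dropped.

\begin{prop}\label{sharp}
Let $d\geq2$ and $m>0$.
\begin{itemize}
\item[(a)] There are nonlocal Fermi fields, and also nonlocal Bose fields,
which satisfy all assumptions of Theorem~\ref{wight}(b) with a single particle
of mass $m$, except that $\mu=m$. Their nets are nonlocal and satisfy $(D_m)$.
\item[(b)] For every $\mu>m$ there is a nonlocal net satisfying $(D_\mu)$ and
$(M)$ in which $m$ is the only nonzero eigenvalue of the mass operator.
\end{itemize}
\end{prop}

\begin{proof}
Let $w_m$ be the two--point function of the free scalar field of mass $m$. At
spacelike $x$ it is a positive multiple of $r^{-(d-2)/2}K_{(d-2)/2}(mr)$, where
$r=\sqrt{-x^2}$ and $K$ denotes the modified Bessel function. It is thus
strictly positive and of order $e^{-mr}$ for $r\geq1$.

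(a) Let $\psi_m$ be the sum of the creation and annihilation operators of a
scalar particle of mass $m$ on the antisymmetric Fock space \cite{Jost}, and
let $Z=(-1)^N$, where $N$ is the particle number operator. At spacelike
distances, $\{\psi_m(x),\psi_m(0)\}=2w_m(x)$. For the Bose case, take the free
scalar field $\phi_1$ together with $\phi_2\doteq i^N\phi_1i^{-N}$, and $Z=1$.
At spacelike distances, $[\phi_1(x),\phi_2(0)]=2iw_m(x)$. All these fields are
covariant and obey linear energy bounds. If $X$ is a smeared field, then
$X_\tau(\varphi)$ is a creation operator which does not depend on $\tau$. So
both theories are asymptotically complete. The statement on the nets follows
from Lemma~\ref{fields}.

(b) The smeared fields $\psi_\mu(f)$ are bounded. The net of even polynomials
in them, acting on the states of even particle number, satisfies $(D_\mu)$ with
$Z=1$. Apart from the vacuum, its mass spectrum is continuous and starts at
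$2\mu$. Buchholz and Summers have shown that the even algebras of spacelike
separated regions do not commute \cite[Prop.~3.4]{BS}. This persists on the
even subspace, because the vacuum is separating for the algebras of bounded
regions \cite[Sect.~4]{BS}. The tensor product of this net with the local net
of the free scalar Bose field of mass $m$ has the stated properties.
\end{proof}

\section{Final comments}

We have seen that an asymptotically complete theory with finitely many isolated
mass shells leaves no room for exponentially small violations of causality at a
microscopic scale. If such a theory is nonlocal at all, then some commutators
have tails extending at least over the Compton wavelength of its heaviest
particle. Our result says nothing about the size of these tails, nor about the
energies at which they become visible. It is essential that one and the same
rate is required in (\ref{ray}) for all states in $\cD$.

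For nets which are not Lorentz covariant, the use of the invariant distance in
(\ref{D}) is essential as well. Assigning to each double cone the free field
algebra of the concentric double cone whose radius is larger by a fixed amount,
one obtains a nonlocal net. Its commutators vanish eventually along every
spacelike ray. It is their behavior near the light cone which violates
(\ref{D}).

Without asymptotic completeness, Propositions~\ref{Q} and \ref{cyclic} still
locate the nonlocality. The exactly commuting algebras $\cL(W)$ and $\cL(W')^t$
generate all states of energy below $\mu$, as well as all collision states, at
any energy, of the isolated particles lighter than $\mu$. In the example of
Proposition~\ref{sharp}(b), the remaining degrees of freedom form a tensor
factor. We do not know whether they always decouple in this way.

Let us finally state what has not been covered. We used the isolation of the
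mass shells in Lemma~\ref{shell} and for the rapid convergence in (\ref{out}).
So Theorem~\ref{main} does not apply to massless particles or to mass shells
embedded in the continuum, although Theorem~\ref{super} does. The linear energy
bounds serve only to obtain bounded operators from the fields. The theorem of
Borchers and Pohlmeyer needs no such bounds, and it would be desirable to remove
them from Theorem~\ref{wight}. Lastly, fields which are defined only on
analytic test functions, with the notions of asymptotic commutativity and
fundamental length studied in \cite{So1,BrNa,So3}, lie outside the present
setting.

\end{document}
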